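# Recognizing Intersection Graphs over Minor-Closed Classes of Hosts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circular-arc graphs, chordal graphs and string graphs are the intersection graphs of connected subgraphs of cycles, trees and planar graphs, respectively. We ask which classes of such *hosts* have a tractable recognition problem. We give a complete answer for minor-closed classes that are closed under subdividing edges, adding leaves and Whitney twists: recognition is NP-hard unless the hosts are the forests or all graphs. This covers $K_t$-minor-free hosts for every $t\ge4$. Moreover, for every fixed $t$ it is NP-hard to distinguish string graphs from graphs that have no $K_t$-minor-free host.

Closure under twists is unnecessary once $K_4$ is a host, but it is unlikely that it can be dropped in general. For hosts whose cycles all pass through one vertex, we give a recognition algorithm running in time $n^{O(\log n)}$. The resulting graph class contains all chordal and all circular-arc graphs.

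## 1 Introduction

A *representation* of a graph $G$ on a *host* $H$ assigns to each vertex $v$ of $G$ a non-empty connected set $R(v)\subseteq V(H)$, its *region*, so that distinct vertices are adjacent exactly when their regions intersect. Hosts may have parallel edges. For a class $\mathcal H$ of hosts, $G$ is an *$\mathcal H$-graph* if it has a representation on a subdivision of a member of $\mathcal H$. We write $\mathrm{Recog}(\mathcal H)$ for the problem of recognizing $\mathcal H$-graphs.

Three cases are classical. Trees give the chordal graphs [11] and cycles give the circular-arc graphs, and both classes can be recognized in linear time [22, 17]. Planar hosts give the string graphs, whose recognition is NP-hard by a theorem of Kratochvíl [14].

The circle lies close to the border of tractability. Fiala, Rutter, Stumpf and Zeman [10] proved that finding a circular-arc representation becomes NP-hard when some arcs are predrawn. The same happens when prescribed cliques must have a common point [2, 6]. This suggests that recognition itself becomes hard once the hosts are rich enough for the input graph to impose such constraints.

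Biró, Hujter and Tuza [3] posed the recognition problem for a single fixed host. Chaplick et al. [5] showed that it is polynomial for every tree and NP-hard for hosts with a diamond minor. Ağaoğlu Çağırıcı et al. [1] extended the hardness to every connected host with two cycles, and to the class of all unicyclic hosts. Lee [15] initiated the study of arbitrary minor-closed classes of hosts under the name *region intersection graphs*; see also [4]. To the best of our knowledge, no classification of the recognition problem has been published in this generality.

We consider the following properties of a class of hosts.

- It is *closed* if it is non-empty and closed under taking minors and subdividing edges. This can always be assumed without changing the $\mathcal H$-graphs.
- It is *leaf-closed* if it is closed under attaching a new vertex of degree one.
- It is *twist-closed* if it is closed under Whitney twists. A twist writes a host as the union of two edge-disjoint subgraphs with exactly two common vertices, and exchanges these vertices in one of the subgraphs.

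Classes with all three properties include forests, cacti, planar graphs, linklessly embeddable graphs, and graphs of bounded cyclomatic number or bounded treewidth. So does every class defined by excluding simple 3-connected minors. A closed class is *proper* if it does not contain all hosts.

*Our results.* The main theorem says that the chordal graphs are the only non-trivial tractable case, unless P = NP.

**Theorem 1.** *Let $\mathcal H$ be closed, leaf-closed and twist-closed. If $\mathcal H$ is the class of all forests or of all hosts, then $\mathrm{Recog}(\mathcal H)$ can be solved in linear time. Otherwise it is NP-hard.*

For all but very small classes, fewer assumptions suffice. Let $\Delta_N$ be the triangle with each edge replaced by $N$ parallel edges. We call $\Delta_2$ the *double triangle*.

**Theorem 2.** *The problem $\mathrm{Recog}(\mathcal H)$ is NP-hard in each of the following cases.*

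*(a) The class $\mathcal H$ is closed, leaf-closed and proper, and it contains $K_4$ or $\Delta_2$.*

*(b) The class $\mathcal H$ is any class that contains all outerplanar graphs and excludes some minor.*

When all planar graphs are hosts, hardness follows from a gap version of Kratochvíl's theorem.

**Theorem 3.** *For every fixed $t\ge5$, it is NP-hard to distinguish string graphs from graphs that have no representation on a $K_t$-minor-free host.*

Let $\mathcal A$ be the class of *apex-forests*, the hosts that become forests after deleting at most one vertex. It is closed, leaf-closed and proper, and it contains all cycles.

**Theorem 4.** *The problem $\mathrm{Recog}(\mathcal A)$ can be solved in time $n^{O(\log n)}$.*

Thus twists cannot be omitted from Theorem 1 unless all of NP has quasi-polynomial algorithms. For hosts of feedback vertex number at most $k$, recognition is linear for $k=0$, quasi-polynomial for $k=1$, and NP-hard for $k\ge2$.

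The difficulty in Theorem 1 is that the class is arbitrary, so a no-instance has to be excluded from hosts about which we know almost nothing. We therefore design reductions in which a yes-instance fits on a prescribed host, while every host of a no-instance contains a strictly larger minor. A rigid part of the input, its *frame*, takes over the role of the predrawn arcs in [10]. Each reduction either proves hardness or shows that $\mathcal H$ contains a larger host. Starting from a cycle, these enlargements lead to one of three kinds of classes, which we treat in Sections 4–6.

One step, Lemma 5.1, uses the hardness of coloring 3-colorable graphs with a constant number of colors, established in two recent preprints [9, 19]. Theorems 3 and 4 do not depend on it. Neither does the hardness for $K_t$-minor-free hosts, nor Theorem 1 for classes that contain all planar graphs or omit some $\Delta_N$.

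## 2 Preliminaries

*Hosts.* Represented graphs are simple, while hosts are finite loopless multigraphs. Contraction keeps parallel edges, and two parallel edges form a cycle.

A representation on a minor of $H$ gives one on $H$, by replacing vertices with their branch sets. Also, a subdivision of a minor of $H$ is a minor of a subdivision of $H$. Hence replacing $\mathcal H$ by its *closure*, the class of minors of subdivisions of its members, preserves the $\mathcal H$-graphs. A closed proper class excludes some $K_t$.

Two vertex sets *touch* if they intersect or are joined by an edge. A *bond* of a connected host is a partition $(A,B)$ of its vertices into two non-empty connected sets. Its *size* is the number of edges between $A$ and $B$. Any two disjoint non-empty connected sets extend to a bond, by adding adjacent vertices one at a time.

*Frames.* The *frame* $\widehat F$ of a host $F$ is its incidence graph, with vertex set $V(F)\cup E(F)$. Its *standard representation* replaces each edge $f=pq$ by a path $p,f_p,f_q,q$ and sets
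$$R(f)=\{f_p,f_q\},\qquad R(p)=\{p\}\cup\{f_p : f \text{ is incident with } p\}.$$

Conversely, consider any representation of a graph containing $\widehat F$ as an induced subgraph. For each edge $f=pq$, choose a path $P_f$ within $R(f)$ from $R(p)$ to $R(q)$ with no inner vertex in $R(p)\cup R(q)$. The sets $R(p)$, $p\in V(F)$, are pairwise disjoint. So are the paths $P_f$, and their inner vertices avoid all sets $R(p)$. Together they form a minor model of $F$ in the host, which we call the *frame model*. This way of forcing a minor is standard; see [24, 15].

*Known results.* We use that pairwise intersecting subtrees of a tree have a common node, and that intersection graphs of subtrees are exactly the chordal graphs [11]. We also need the following four results.

**Lemma 2.1** (Robertson and Seymour [20]). *A minor-closed class that omits a planar graph has bounded treewidth.*

**Lemma 2.2** (Two paths theorem [23, 21]). *Let $s_1,\dots,s_4$ be distinct vertices of a graph $H$. Suppose that every non-empty connected set avoiding them has at least four neighbors outside itself. If $H$ has no two disjoint paths from $s_1$ to $s_3$ and from $s_2$ to $s_4$, then $H$ is planar.*

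**Lemma 2.3** (Kotlov [13], van der Holst [12]). *If $H$ has neither $K_4$ nor $\Delta_2$ as a minor, then its underlying simple graph is a minor of the Cartesian product $T\square K_2$ for some tree $T$.*

The cited papers work with simple graphs and exclude $K_4$ and the 3-sun. The 3-sun is a subdivision of $\Delta_2$, so their result implies the statement above.

**Lemma 2.4** (Fei, Minzer and Wang [9, Corollary 1.7]; OpenAI [19]). *For every fixed $c\ge3$, it is NP-hard to distinguish 3-colorable graphs from graphs that are not $c$-colorable.*

## 3 A Circular-Arc Gadget

An instance $I$ of Non-Betweenness consists of a set $S$ of size $n\ge3$ and ordered triples of distinct elements of $S$. It asks for a linear order of $S$ in which, for every triple $(x,y,z)$, the element $y$ is not between $x$ and $z$. The problem is NP-hard by a reduction from Betweenness [18]: the triples $(y,x,z)$ and $(x,z,y)$ together say that $y$ is between $x$ and $z$.

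Define a graph $\Gamma(I)$ as follows.

- For each $x\in S$ there are vertices $u_x,v_x$. These $2n$ vertices are pairwise adjacent, except for the pairs $u_xv_x$.
- A vertex $a$ is adjacent exactly to all $u_x$, and a vertex $b$ exactly to all $v_x$.
- For each triple $\tau=(x,y,z)$, a vertex $w_\tau$ is adjacent exactly to $u_x,v_y,u_z$.

Encoding an order by cliques of arcs that must have a common point is an idea from the work on Helly cliques [2, 6, 1]. What we need in addition is the behavior of this gadget on an arbitrary host.

**Lemma 3.1.** *If $I$ is a yes-instance, then $\Gamma(I)$ has a representation on a cycle $c_0,\dots,c_{2n-1}$ with attached leaves, in which $R(a)=\{c_0\}$, $R(b)=\{c_n\}$, and each $R(w_\tau)$ is a leaf.*

*Proof.* Number the elements $1,\dots,n$ in a valid order. Let $R(v_i)=\{c_i,\dots,c_{i+n-1}\}$ and let $R(u_i)$ be the rest of the cycle. All $R(u_i)$ contain $c_0$, and all $R(v_i)$ contain $c_n$.

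The vertex $c_y\in R(v_y)$ lies in $R(u_x)$ for all $x>y$. The vertex $c_{y+n-1}\in R(v_y)$ lies in $R(u_x)$ for all $x<y$. This gives the edges $u_xv_y$. It also gives a common vertex of $R(u_x),R(v_y),R(u_z)$ for every triple $\tau=(x,y,z)$. Attach a leaf there, add it to these three regions, and let it be $R(w_\tau)$. ∎

**Lemma 3.2.** *Let $R$ be a representation of $\Gamma(I)$ on a connected host $H$. If $I$ is a no-instance, then $H$ has a bond $(A,B)$ of size at least three with $R(a)\subseteq A$ and $R(b)\subseteq B$.*

*Proof.* The vertices $a$, $b$ and all $w_\tau$ are pairwise non-adjacent, and their neighborhoods are cliques. Contracting their regions therefore preserves the represented graph. Bonds of the contracted host lift to bonds of the same size, so we may assume that these regions are single vertices.

For each $x$, extend $R(u_x),R(v_x)$ to a bond $(A_x,B_x)$, with edge set $\delta_x$. It separates $R(a)$ from $R(b)$. We suppose that $|\delta_x|\le2$ for all $x$ and construct a valid order.

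For $x\ne y$, each of the connected sets $A_y,B_y$ meets both $A_x$ and $B_x$. Hence $\delta_x$ consists of exactly two edges, one inside $A_y$ and one inside $B_y$. In particular, the sets $\delta_x$ are pairwise disjoint.

Fix $x_0\in S$. Join the two edges of $\delta_{x_0}$ by a path in $A_{x_0}$ and a path in $B_{x_0}$ to obtain a cycle $C$. It meets both sides of each of our bonds, so it contains every $\delta_x$.

The *pattern* of a vertex $h$ is the set $\{x:h\in B_x\}$. Every vertex reaches $C$ by a path using no edge of $C$, so every pattern occurs on $C$. In particular, $C$ has a vertex $a^*$ with pattern $\emptyset$ and a vertex $b^*$ with pattern $S$. They divide $C$ into two paths $L,L'$, each containing exactly one edge of every $\delta_x$.

Order $S$ by the positions of these edges on $L$, starting from $a^*$. If $x<y$, then no pattern on $L$ contains $y$ without $x$. Such a pattern exists because $A_x\cap B_y\neq\emptyset$, so it occurs on $L'$. Thus the order on $L'$ is the reverse one, and every pattern is an initial or a final segment of $<$.

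For $\tau=(x,y,z)$, the pattern of $R(w_\tau)$ contains $y$ but neither $x$ nor $z$. Hence $y$ is not between $x$ and $z$. ∎

*Enlarging a host.* We place the gadget in a frame in two ways. The first replaces a pair of parallel edges.

**Lemma 3.3.** *Let $\mathcal H$ be closed and leaf-closed, and let $F\in\mathcal H$ have two parallel edges between vertices $a,b$. If the host $F+ab$ with one more such edge is not in $\mathcal H$, then $\mathrm{Recog}(\mathcal H)$ is NP-hard.*

*Proof.* Let $F'$ be $F$ without the two edges. Given $I$, let $G$ be the union of $\widehat{F'}$ and $\Gamma(I)$, sharing only $a$ and $b$.

Suppose that $I$ is a yes-instance. Take the standard representation of $\widehat{F'}$, and subdivide the two removed edges to form the cycle of Lemma 3.1, with $c_0=a$ and $c_n=b$. This represents $G$ on a subdivision of $F$ with attached leaves, which belongs to $\mathcal H$.

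Suppose that $I$ is a no-instance and that $G$ is represented on $H$. Let $H'$ be the union of the subgraphs $H[R(v)]$ over $v\in V(\Gamma(I))$. It is connected, so Lemma 3.2 gives a bond $(A,B)$ of $H'$ of size at least three.

In the frame model of $F'$, the branch sets other than $R(a),R(b)$ avoid $H'$. No path $P_f$ has an inner vertex or an edge in $H'$, since $f$ has no neighbor in $\Gamma(I)-\{a,b\}$. Replacing $R(a),R(b)$ by $A,B$ therefore gives a model of $F+ab$. Hence $H\notin\mathcal H$. ∎

In the second construction, the regions of the vertices $u_x$ run through the whole frame. For an edge $e$ and a vertex $z$ of $F$, let $F_{e,z}$ be obtained by subdividing $e$ and adding an edge from the new vertex to $z$. The vertex $z$ may be an end of $e$.

**Lemma 3.4.** *Let $\mathcal H$ be closed and leaf-closed, let $F\in\mathcal H$, and let $e$ be an edge such that $F-e$ is connected. If $F_{e,z}\notin\mathcal H$ for every $z\in V(F)$, then $\mathrm{Recog}(\mathcal H)$ is NP-hard.*

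*Proof.* Let $F'$ arise from $F$ by subdividing $e=pq$ into $f=pb$ and $g=bq$. Take the union of $\widehat{F'}$ and $\Gamma(I)-a$, sharing only $b$. Join every $u_x$ to all vertices of $\widehat{F'}$ except $b$, and join every $v_x$ to $f$ and $g$. Call the resulting connected graph $G$. In a representation of $\widehat{F'}$, we write $M$ for the union of the regions of the vertices of $\widehat{F-e}$. This set is connected.

Suppose that $I$ is a yes-instance. In the standard representation of $\widehat{F'}$, subdivide each of the edges $f_pf_b$ and $g_bg_q$ exactly $n-1$ times. Add the new vertices to $R(f)$ and $R(g)$, respectively. Contracting $M$ and $R(b)$ gives a cycle of length $2n$, on which they become $c_0$ and $c_n$. Use Lemma 3.1 on this cycle and undo the contractions.

Now $R(u_x)$ contains $M$ and avoids $R(b)$, while $R(v_x)$ contains $R(b)$ and avoids $M$. Both meet $R(f)$ and $R(g)$. Thus $G$ is represented on a subdivision of $F$ with attached leaves.

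Suppose that $I$ is a no-instance and that $G$ is represented on $H$, which we may assume connected. Setting $R(a)=M$ gives a representation of $\Gamma(I)$. By Lemma 3.2, there is a bond $(A,B)$ of size at least three with $M\subseteq A$ and $R(b)\subseteq B$.

Join $P_f$ and $P_g$ through $R(b)$ to obtain a path $Q$. Its ends lie in $R(p)$ and $R(q)$, and its interior avoids $M$ and meets $R(b)$. An *ear* is a path from an inner vertex of $Q$ to another vertex of $M\cup V(Q)$ that has no edge in $Q$ and no inner vertex in $M\cup V(Q)$.

We claim that an ear exists. Assume otherwise, and call a component of $H-(M\cup V(Q))$ *hanging* if it has a neighbor in the interior of $Q$. A hanging component has only one neighbor. Every edge at an inner vertex of $Q$ belongs to $Q$ or leads to a hanging component.

The set $B$ is connected, avoids $M$ and meets $Q$. It therefore consists of a subpath of the interior of $Q$ and of vertices of hanging components. Since $A$ and $B$ are both connected and both meet $Q$, each hanging component lies on the same side as its neighbor. The bond then has size two, a contradiction.

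The connected set $M$ contains the frame model of $F-e$, and we extend its branch sets to cover $M$. If the ear ends in the branch set of $z$, then $Q$ and the ear complete a model of $F_{e,z}$. If both ends of the ear are inner vertices of $Q$, contract the part of $Q$ from $R(p)$ to the nearer of them. This gives a model of $F_{e,p}$. In both cases $H\notin\mathcal H$. ∎

## 4 Hosts without a Double Triangle

The host $W(r,s,t)$ has two *poles* $\alpha,\beta$ joined by $r$ edges, together with $s$ *$\alpha$-wings* and $t$ *$\beta$-wings*. An $\alpha$-wing is a vertex with two edges to $\alpha$ and one edge to $\beta$. A $\beta$-wing is defined symmetrically. A twist at the poles changes the type of any chosen wing.

We first determine where the enlargements of Section 3 lead.

**Lemma 4.1.** *Let $\mathcal H$ be closed and leaf-closed, and let it contain a cycle. Then at least one of the following holds.*

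1. *The problem $\mathrm{Recog}(\mathcal H)$ is NP-hard.*
2. *The class $\mathcal H$ contains every $\Delta_N$.*
3. *The class $\mathcal H$ contains neither $K_4$ nor $\Delta_2$, and for every $N$ it contains some $W(N,s,t)$ with $s+t=2N$.*

*Proof.* We may assume that neither Lemma 3.3 nor Lemma 3.4 applies. Thus a multiple edge of a member of $\mathcal H$ can be given arbitrarily large multiplicity. Also, whenever $F\in\mathcal H$ and $F-e$ is connected, some $F_{e,z}$ belongs to $\mathcal H$.

If $\Delta_2\in\mathcal H$, then the second alternative holds. Assume that $\Delta_2\notin\mathcal H$.

Suppose that $K_4\in\mathcal H$, so that some $(K_4)_{e,z}$ is in $\mathcal H$. Contract its new vertex into an end of $e$ different from $z$. This gives $K_4$ with one doubled edge. Contracting the edge disjoint from the doubled one gives $\Delta_2$, a contradiction.

Since $\mathcal H$ contains a cycle, it contains $W(2,0,0)$ and hence $W(3N+2,0,0)$. Consider $F=W(r,s,t)\in\mathcal H$ with $r\ge3$ and an edge $e$ between the poles. Choose $z$ with $F_{e,z}\in\mathcal H$. If $z$ were a wing, contracting the added edge would give a vertex with at least two edges to each pole, and thus $\Delta_2$. So $z$ is a pole, and $e$ has been replaced by a wing. Repeating this $2N$ times and deleting two edges between the poles proves the third alternative. ∎

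When many wings of both types are available, the two poles can serve as truth values.

**Lemma 4.2.** *Let $\mathcal H$ be a closed class that contains every $W(N,N,N)$ but neither $K_4$ nor $\Delta_2$. Then $\mathrm{Recog}(\mathcal H)$ is NP-hard.*

*Proof.* We reduce from 2-coloring of 3-uniform hypergraphs [16], where no triple may be monochromatic. First replace the instance by two disjoint copies of itself.

For each element $x$, the graph $G$ has two *literals* $u_x,v_x$. All literals are pairwise adjacent except for the pairs $u_xv_x$. For each triple, written in any order as $(x,y,z)$, add two adjacent vertices $d,d'$. Join $d$ to all literals except $u_x,v_y$, and join $d'$ to all literals except $u_y,v_z$.

Suppose that a valid red–blue coloring exists. We use $W(N,N,N)$ for a large $N$. If $x$ is red, start with $R(u_x)=\{\alpha\}$ and $R(v_x)=\{\beta\}$. If $x$ is blue, exchange the poles. For every adjacent pair of literals at different poles, subdivide a separate edge $\alpha\beta$ and add the new vertex to both regions.

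In each triple, $x,y$ or $y,z$ have different colors. Hence for one of $d,d'$, the two literals it misses are at the same pole. By symmetry, let this vertex be $d$ and the pole be $\beta$. Take an unused $\beta$-wing $m$.

- Put $m$ in $R(d)$ and in the regions of all literals at $\alpha$. All of these literals are adjacent to $d$.
- Subdivide one edge $m\beta$. Put the new vertex in $R(d)$ and in the regions of the literals at $\beta$ adjacent to $d$.
- Replace the other edge $m\beta$ by a path $m,m_1,m_2,\beta$, and let $R(d')=\{m_1,m_2\}$. Add $m_1$ to $R(d)$ and to the regions of the literals at $\alpha$ adjacent to $d'$. Add $m_2$ to the regions of the literals at $\beta$ adjacent to $d'$.

This represents $G$ on a member of $\mathcal H$.

Conversely, let $G$ be an $\mathcal H$-graph. By Lemma 2.3, it has a representation on some $T\square K_2$, with vertex set $V(T)\times\{0,1\}$. Let $T_v$ be the subtree to which $R(v)$ projects. There is at most one $x$ with $T_{u_x}\cap T_{v_x}=\emptyset$, since two such elements would give an induced 4-cycle in an intersection graph of subtrees. Hence in one of the two copies, the subtrees of all literals intersect pairwise. We consider only this copy, and let $T_0\neq\emptyset$ be the common subtree of its literals.

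Let $t\in T_0$. Since $R(u_x)$ and $R(v_x)$ are disjoint, one contains $(t,0)$ and the other contains $(t,1)$. Call this second coordinate the *side* of the literal. For adjacent $t,t'\in T_0$, the region of a literal is connected and so uses one of the two edges above $tt'$. Thus its side is constant on $T_0$. Color $x$ by the side of $u_x$.

Consider a triple $(x,y,z)$ with its vertices $d,d'$. Every literal is adjacent to $d$ or $d'$, so the subtree $T_d\cup T_{d'}$ meets the subtree of every literal. It therefore contains a node $t\in T_0$. If $t\in T_d$, then $u_x$ and $v_y$ avoid the same vertex above $t$. They have the same side, so $x$ and $y$ have different colors. If $t\in T_{d'}$, then likewise $y$ and $z$ have different colors. ∎

## 5 Hosts of Bounded Treewidth

A triangle with many parallel edges accommodates every graph covered by three cliques. Conversely, pairwise touching regions in a host of bounded treewidth are met by a bounded number of vertices. This links recognition to approximate coloring. For the related use of coloring in hardness proofs for tree decompositions with bags covered by few cliques, see [7].

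**Lemma 5.1.** *Let $\mathcal H$ be a closed class of bounded treewidth that contains every $\Delta_N$. Then $\mathrm{Recog}(\mathcal H)$ is NP-hard.*

*Proof.* Let $k\ge2$ bound the treewidth. Given a graph $X$, form $G$ from the complement of $X$ by adding, for every edge $f=xy$ of $X$, a vertex $f$ adjacent exactly to $x$ and $y$.

Suppose that $X$ is 3-colorable. Identify the colors with the vertices of $\Delta_N$ for a large $N$, and start each $R(x)$ at the color of $x$. For every pair $x,y$ of different colors, use a separate edge between these colors. If $xy\notin E(X)$, subdivide it once and add the new vertex to both regions. If $f=xy\in E(X)$, subdivide it twice, let the new vertices form $R(f)$, and add the nearer one to each of $R(x),R(y)$. Thus $G$ is an $\mathcal H$-graph.

Conversely, let $G$ be represented on $H\in\mathcal H$. For every edge $f=xy$ of $X$, take a shortest path in $R(f)$ from $R(x)$ to $R(y)$. These paths are pairwise disjoint, and their inner vertices lie in no region of a vertex of $X$. Add the inner vertices of each path to one of its two end regions.

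The enlarged sets $R'(x)$, $x\in V(X)$, are connected and touch pairwise. They are disjoint whenever $xy\in E(X)$. In a tree decomposition of $H$ of width at most $k$, the bags meeting $R'(x)$ form a subtree, and these subtrees intersect pairwise. Hence one bag meets every $R'(x)$. Coloring $x$ by a vertex of $R'(x)$ in this bag gives a proper $(k+1)$-coloring of $X$.

The claim follows from Lemma 2.4 with $c=k+1$. ∎

For $K_4$-minor-free hosts we have $k=2$, and ordinary 3-coloring suffices.

## 6 Hosts Including All Planar Graphs

Given vertices $s_1,\dots,s_4$, a *cross* is a pair of disjoint paths from $s_1$ to $s_3$ and from $s_2$ to $s_4$. We turn every graph that is not a string graph into a gadget that forces a cross. Let $X^+$ be obtained from $X$ by adding four pairwise non-adjacent vertices $p_1,\dots,p_4$, each adjacent to all of $X$.

**Lemma 6.1.** *Let $X^+$ be represented on $H$, and let $s_i\in R(p_i)$ for $i=1,\dots,4$. If $H$ has no cross, then $X$ is a string graph.*

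*Proof.* A *weak representation* assigns non-empty connected sets so that non-adjacent vertices get disjoint sets and adjacent vertices get touching sets. Choose a graph $H$ with as few vertices as possible that has a weak representation $R$ of $X^+$, vertices $s_i\in R(p_i)$, and no cross.

Suppose that a non-empty connected set $C$ avoids $s_1,\dots,s_4$ and that its set $N(C)$ of outside neighbors has size at most three. Let $H'$ be obtained by deleting $C$ and making $N(C)$ a clique.

The graph $H'$ has no cross. Otherwise, choose both paths of a cross induced. Together they use at most one edge within $N(C)$, and this edge can be replaced by a path through $C$. That would give a cross in $H$.

Next, no region is contained in $C$. This is clear for $R(p_i)$. If $R(x)\subseteq C$ for some $x\in V(X)$, then each $R(p_i)$ meets $C\cup N(C)$. Being connected and containing $s_i\notin C$, it meets $N(C)$. But the four sets $R(p_i)$ are disjoint, which contradicts $|N(C)|\le3$.

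Thus every region meeting $C\cup N(C)$ meets $N(C)$. Since $N(C)$ is a clique of $H'$, the sets $R(v)\setminus C$ are non-empty and connected in $H'$, and touching sets still touch. They form a weak representation on $H'$, contrary to minimality.

By Lemma 2.2, $H$ is planar. Whenever adjacent vertices have disjoint regions, duplicate an edge joining these regions, subdivide the copy, and add the new vertex to both. This gives a representation of $X$ on a planar host. ∎

**Theorem 3.** *For every fixed $t\ge5$, it is NP-hard to distinguish string graphs from graphs that have no representation on a $K_t$-minor-free host.*

*Proof.* We reduce from string graph recognition [14]. Fix a straight-line drawing of $K_t$ in general position, and remove a small open disc around each crossing. The drawing meets the boundary of each disc in four *ports* $p_1,\dots,p_4$, where $p_1,p_3$ belong to one edge and $p_2,p_4$ to the other. Let $F$ be the remaining plane graph, whose vertices are the ports and the vertices of $K_t$. Every port has degree one in $F$.

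Given $X$, form $G$ from $\widehat F$ by adding one copy of $X$ for each disc and joining it completely to the four ports of that disc.

Suppose that $X$ is a string graph. Draw the standard representation of $\widehat F$ along $F$. In each disc, represent $X$ by polygonal curves inside a smaller concentric disc. Within the smaller disc, choose a simple polygonal arc that starts on its boundary and crosses every curve transversally. Four sufficiently close disjoint parallel copies of this arc also cross every curve.

Connect their starting points to the four ports by disjoint arcs in the annulus, and add each resulting arc to the region of its port. The union of all the curves is a plane graph on which $G$ is represented. Hence $G$ is a string graph.

Suppose that $X$ is not a string graph and that $G$ is represented on $H$. For each disc $D$, let $H_D$ be the union of the subgraphs induced by the regions of its copy of $X^+$. The graphs $H_D$ are pairwise disjoint. They avoid the regions of the vertices of $K_t$ and the inner vertices of all paths $P_f$ of the frame model.

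For a port $p_i$ of $D$ with incident edge $f$, let $s_i$ be the end of $P_f$ in $R(p_i)$. By Lemma 6.1, each $H_D$ has a cross. The crosses join the paths $P_f$ into disjoint paths, one for every edge of $K_t$. With the regions of the vertices of $K_t$, they form a $K_t$ minor of $H$. ∎

## 7 The Dichotomy

**Lemma 7.1.** *If $\mathcal H$ is closed and proper and contains every $\Delta_N$, then $\mathrm{Recog}(\mathcal H)$ is NP-hard.*

*Proof.* The class excludes some $K_t$ with $t\ge5$. If it contains all planar graphs, apply Theorem 3. Otherwise it has bounded treewidth by Lemma 2.1, and Lemma 5.1 applies. ∎

*Proof of Theorem 2.* In case (a), the third alternative of Lemma 4.1 is excluded. The first is the claim, and the second implies it by Lemma 7.1.

In case (b), pass to the closure. It is proper, because subdividing edges creates no $K_t$ minor for $t\ge4$. To obtain $\Delta_N$, divide a long cycle into three paths and join each two of them by $N$ nested chords near the place where they meet. This graph is outerplanar, and contracting the three paths gives a host containing $\Delta_N$. Thus Lemma 7.1 applies. ∎

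**Theorem 1.** *Let $\mathcal H$ be closed, leaf-closed and twist-closed. If $\mathcal H$ is the class of all forests or of all hosts, then $\mathrm{Recog}(\mathcal H)$ can be solved in linear time. Otherwise it is NP-hard.*

*Proof.* A closed and leaf-closed class contains all forests. If it contains nothing else, the $\mathcal H$-graphs are the chordal graphs, which can be recognized in linear time [11, 22].

If $\mathcal H$ contains all hosts, every graph $G$ is an $\mathcal H$-graph. Indeed, subdivide each edge of $G$ once, and represent each original vertex by its closed neighborhood.

Otherwise $\mathcal H$ is proper and contains a cycle, and we use Lemma 4.1. Its first alternative is the claim, and the second is covered by Lemma 7.1. In the third, twisting wings turns $W(N,s,t)$ into $W(N,N,N)$, so Lemma 4.2 applies. ∎

## 8 Apex-Forests

The class $\mathcal A$ contains every $W(N,2N,0)$ but not $W(1,1,1)$. It therefore falls under the third alternative of Lemma 4.1 and escapes Lemma 4.2. Its intersection graphs have a simple description.

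**Lemma 8.1.** *A graph $G$ is an $\mathcal A$-graph if and only if it has a possibly empty clique $K$ such that $G-K$ is chordal.*

*Proof.* The vertices whose regions contain the apex form a clique. All other regions are subtrees of a forest.

Conversely, represent $G-K$ on a tree. Add an apex $c$ and let $R(x)=\{c\}$ for $x\in K$. For every edge $xy$ with $x\in K$ and $y\notin K$, add a vertex adjacent to $c$ and to one vertex of $R(y)$, and put it in both regions. Deleting $c$ leaves a forest. ∎

We search for $K$ by unbalanced branching, in the spirit of the algorithms of Feder and Hell for full constraint satisfaction problems [8].

*States.* A *state* consists of a partition $(\mathit{In},\mathit{Out},U)$ of $V(G)$ and a set of *marked* non-adjacent pairs. The set $\mathit{In}$ is a clique completely joined to $U$. A *solution* of the state is a clique $K$ with $G-K$ chordal that contains $\mathit{In}$, avoids $\mathit{Out}$, and meets every marked pair. An unmarked non-adjacent pair within $U$ is *live*. Initially $U=V(G)$ and nothing is marked.

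For a live pair $\{p,q\}$, we consider three events. Each can be asserted or denied by changing the state as follows.

| Event | Asserting it | Denying it |
|---|---|---|
| $p\in K$ | Move $p$ to $\mathit{In}$ and its non-neighbors in $U$ to $\mathit{Out}$. | Move $p$ to $\mathit{Out}$. |
| $q\in K$ | Move $q$ to $\mathit{In}$ and its non-neighbors in $U$ to $\mathit{Out}$. | Move $q$ to $\mathit{Out}$. |
| $p,q\notin K$ | Move $p,q$ to $\mathit{Out}$, and mark all live pairs that induce a 4-cycle with $p,q$. | Mark $\{p,q\}$. |

For each event, the solutions of the state are exactly those of the two resulting states taken together.

**Lemma 8.2.** *For a state without live pairs, the existence of a solution can be decided in polynomial time.*

*Proof.* Use a variable for each vertex, expressing membership in $K$, and fix the variables of $\mathit{In}$ and $\mathit{Out}$. Take the following clauses:

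- $\neg p\vee\neg q$ for every non-adjacent pair;
- $p\vee q$ for every marked pair;
- $\bigvee_{p\in Y}p$ for every $Y\subseteq U$ with $|Y|\le2$ such that $G[\mathit{Out}\cup Y]$ is not chordal.

This is a 2-SAT formula, possibly with an empty clause, and every solution satisfies it.

Conversely, a satisfying assignment gives a clique $K$. Suppose that $G-K$ has an induced cycle of length at least four, and let $Y$ be the set of its vertices in $U$. Every non-adjacent pair in $U$ is marked and so meets $K$. Hence $Y$ is a clique, and $|Y|\le2$. The clause for $Y$ is then violated, a contradiction. ∎

**Algorithm 1:** The algorithm for $\mathrm{Recog}(\mathcal A)$.

> **Data:** A graph $G$ and a state.
> **Result:** Whether the state has a solution.
>
> 1. If no pair is live, answer by Lemma 8.2.
> 2. Choose a live pair $\{p,q\}$.
> 3. Among its three events, choose one whose assertion leaves the fewest live pairs.
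> 4. Recurse on the assertion and on the denial of this event. Accept if either call accepts.

**Theorem 4.** *The problem $\mathrm{Recog}(\mathcal A)$ can be solved in time $n^{O(\log n)}$.*

*Proof.* Run Algorithm 1 on the initial state. Lemmas 8.1 and 8.2 give its correctness.

Consider any live pair in Step 3. If it has a vertex equal or non-adjacent to $p$, then it stops being live when the first event is asserted. The same holds for $q$ and the second event. In the remaining case it induces a 4-cycle with $p,q$, and asserting the third event marks it. Thus the chosen assertion removes at least one third of the live pairs. The denial removes at least $\{p,q\}$, and no step creates a live pair.

Each root-to-leaf path of the recursion therefore has at most $n^2$ steps, of which $O(\log n)$ are assertions. There are $n^{O(\log n)}$ such paths, and every step takes polynomial time. ∎

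## 9 Conclusions and Open Problems

Among closed, leaf-closed and twist-closed classes, admitting a single cycle makes recognition NP-hard, and it stays hard until all hosts are admitted. The lower bounds carry over to partial representation extension, since nothing has to be predrawn. We do not claim membership in NP. Three questions remain.

First, our classification is incomplete without twists. By Lemmas 4.1, 4.2 and 7.1, every proper leaf-closed class with a cycle that escapes our reductions excludes $K_4$ and $\Delta_2$. It contains hosts with arbitrarily many wings of one type, but omits some $W(N,N,N)$. Which of these classes are tractable?

Second, can $\mathrm{Recog}(\mathcal A)$ be solved in polynomial time? Equivalently, can we find in polynomial time a clique whose deletion leaves a chordal graph?

Third, circular-arc graphs show that closure under adding leaves matters. It would be interesting to classify the infinite classes that are not leaf-closed and are not covered by Theorem 2(b). Natural first cases are all bouquets of cycles and all hosts with two vertices.
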